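\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\T{\mathcal{T}}
\def\Q{\mathcal{Q}}
\def\bn{\mathbf{n}}
\def\bm{\mathbf{m}_\infty}
\def\bN{\mathbf{N}}
\def\bL{\mathbf{L}}
\def\bR{\mathbf{R}}
\def\ve{\varepsilon}
\def\dd{\mathrm{d}}
\def\wh{\widehat}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Counting the branches of the Brownian cactus:\\ uniform convergence and exact rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a point $x$ of the Brownian map, let $\bN_{h,\ve}(x)$ count the components of the set of points at distance at least $h$ from $x$ that reach distance $h+\ve$. Le Gall showed that, when $x$ is the root and $h$ is fixed, $\ve^3\bN_{h,\ve}(x)$ tends in probability to a multiple of the density of the profile of distances. We prove that the convergence is almost sure and uniform over all centers and all radii, and that the uniform error has exact order $\sqrt{\ve^3\log(1/\ve)}$. For balls centered at the root, we find the exact constant and the Hausdorff dimension of the exceptional radii. At a fixed radius, we obtain a central limit theorem and a law of the iterated logarithm. We also extend the upcrossing approximation of super-Brownian local times to every finite initial measure and every level.
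\end{abstract}

\section{Introduction}

Removing a ball from the Brownian map breaks it into many pieces, and the number of pieces that are not too shallow measures the area of the boundary of the ball. The purpose of this paper is to show that this holds for all balls at once, and to find the size of the error.

Let $(\bm,D)$ be the Brownian map, the scaling limit of large random planar maps \cite{Uni,Mi}. We write $\lambda$ for its volume measure, which has mass one, and $\rho$ for its root. For $x\in\bm$ and $h,\ve>0$, let $\bN_{h,\ve}(x)$ be the number of connected components of $\{D(x,\cdot)\geq h\}$ that meet $\{D(x,\cdot)\geq h+\ve\}$. In the language of \cite{CLM}, $\bN_{h,\ve}(\rho)$ counts the branches of the Brownian cactus that cross height $h$ and rise at least $\ve$ above it. The profile of distances from $x$ is the image $\Delta_x$ of $\lambda$ under $D(x,\cdot)$. Le Gall \cite[Theorem 1]{LG} proved that, for each fixed $h>0$,
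\begin{equation}\label{old}
\ve^3\,\bN_{h,\ve}(\rho)\longrightarrow \frac{c_1}{2}\,\bL^h(\rho)\qquad\text{in probability as }\ve\to0,
\end{equation}
where $h\mapsto\bL^h(\rho)$ is the continuous density of $\Delta_\rho$, and $c_1>0$ solves $\int_0^\infty(\frac83u^3+c_1^2)^{-1/2}\dd u=1$. Throughout the paper, $c:=c_1/2$.

Our first result shows that \eqref{old} has no exceptional radius and no exceptional center.

\begin{theorem}\label{allballs}
There is a deterministic constant $C$ such that the following holds a.s. For every $x\in\bm$, the measure $\Delta_x$ has a density $h\mapsto\bL^h(x)$, which is jointly H\"older continuous in $(x,h)$. Moreover, there exists $\ve_0>0$ such that the error
$$\bR_{h,\ve}(x):=\ve^3\,\bN_{h,\ve}(x)-\frac{c_1}{2}\,\bL^h(x)$$
satisfies, for every $\ve\in(0,\ve_0)$, every $x\in\bm$ and every $h>0$,
$$|\bR_{h,\ve}(x)|\leq C\Big(\sqrt{\bL^h(x)\,\ve^3\log(1/\ve)}+\ve^3\log(1/\ve)\Big).$$
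In particular, $\sup_{x,h}|\bR_{h,\ve}(x)|=O(\sqrt{\ve^3\log(1/\ve)})$.
\end{theorem}

This rate cannot be improved, as the next theorem shows. We omit $x$ from the notation when $x=\rho$.

\begin{theorem}\label{exact}
Almost surely, for every interval $J\subset(0,\infty)$ with nonempty interior and for either choice of sign,
$$\lim_{\ve\to0}\ \sup_{h\in J}\ \frac{\pm\bR_{h,\ve}}{\sqrt{\ve^3\log(1/\ve)}}=\sup_{h\in J}\sqrt{c_1\bL^h}.$$
Furthermore, a.s.\ for every $\theta\in(0,1)$, the set
$$\Big\{h>0:\ \bL^h>0\ \text{ and }\ \limsup_{\ve\to0}\frac{\bR_{h,\ve}}{\sqrt{c_1\bL^h\,\ve^3\log(1/\ve)}}\geq\theta\Big\}$$
has Hausdorff dimension $1-\theta^2$.
\end{theorem}

At a fixed radius the error is smaller, and the counts have all the almost sure properties of a Poisson process.

\begin{theorem}\label{fixed}
Fix $h>0$. Conditionally on $\{\bL^h>0\}$, write $\bN_{h,\ve}=\mathbf{P}(c\,\ve^{-3}\bL^h)$ for all $\ve>0$. The law of the process $\mathbf{P}$ so defined is absolutely continuous with respect to that of a standard Poisson process. Moreover,
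$$\limsup_{\ve\to0}\frac{\pm\bR_{h,\ve}}{\sqrt{\ve^3\log\log(1/\ve)}}=\sqrt{c_1\bL^h}\quad\text{a.s.},$$
and $\ve^{-3/2}\bR_{h,\ve}$ converges in law, jointly with the Brownian map, to $\sqrt{c\bL^h}$ times an independent standard Gaussian variable.
\end{theorem}

\noindent{\bf Remark.} By Theorems \ref{allballs} and \ref{exact}, the ratio of $\sup_{x,h}|\bR_{h,\ve}(x)|$ to $\sqrt{\ve^3\log(1/\ve)}$ stays bounded away from $0$ and $\infty$ as $\ve\to0$. We identify the limiting constant only when the center is the root.

\medskip
The convergence \eqref{old} has a counterpart for a one-dimensional super-Brownian motion $\mathbf{X}$ with branching mechanism $2u^2$. Let $\mathrm{L}^h$ be the continuous density of $\int_0^\infty\mathbf{X}_t\,\dd t$ \cite{Su}. Let $\mathscr{N}_{h,\ve}$ be the total number of upcrossings from $h$ to $h+\ve$ in the genealogical trees of $\mathbf{X}$ (Definition \ref{defU} below). In \cite[Theorem 2]{LG}, it is shown that $\ve^3\mathscr{N}_{h,\ve}\to c\,\mathrm{L}^h$ in probability when $\mathbf{X}_0$ is a multiple of $\delta_0$ and $h\neq0$. A remark in Section 5 of that paper predicts that these restrictions are unnecessary. We confirm this in a stronger form.

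\begin{theorem}\label{SBM}
Let $\mathbf{X}_0$ be any finite measure on $\R$. Then a.s., for every $K>0$,
$$\sup_{|h|\leq K}\Big|\ve^3\mathscr{N}_{h,\ve}-\frac{c_1}{2}\mathrm{L}^h\Big|=O\Big(\sqrt{\ve^3\log(1/\ve)}\Big).$$
\end{theorem}

Let us relate these results to earlier work. For linear Brownian motion, the uniformity of the upcrossing approximation goes back to Chacon, Le Jan, Perkins and Taylor \cite{CLPT}, and its exact rate is due to Khoshnevisan \cite{Kh}. Theorem \ref{exact} is modeled on the latter result and on the theorem of Orey and Taylor on fast points \cite{OT}. For Brownian motion indexed by the Brownian tree, Abraham and Le Gall \cite{ALG} developed an excursion theory. Le Gall and Riera \cite{LGR} obtained an almost sure approximation of the local time at a fixed level, in which components are counted according to their boundary size. Ged \cite{Ge} has related approximations for growth-fragmentations, and Le Gall \cite{Mar} describes the local time as a hitting time of a stable process. At one deterministic level under the excursion measure, this description (Proposition \ref{excu} below) readily yields almost sure convergence and Gaussian fluctuations. The work done here consists in treating all levels and all centers together, and in passing to the Brownian map, where the volume is fixed and the relevant level is random.

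Theorem \ref{allballs} combines an exponential inequality at one level with a monotonicity property of component counts, the one that underlies the stability of persistence diagrams \cite{CEH}. For Theorem \ref{exact}, we cut the labeled tree along a lattice of levels. This iterates the special Markov property, as in \cite{LG}, in the manner of the classical embedding of a random walk in Brownian motion. The pieces can be stored in independent Poisson measures, one for each level, which provides the independence needed for the exact constant. Theorem \ref{fixed} uses Kendall's identity and a Gaussian shift of the labels near their minimum.

Section \ref{sec-snake} collects the facts that we need about the Brownian snake. Section \ref{sec-up} defines upcrossings and states our two main estimates for the snake. After the lemmas of Section \ref{sec-lem}, these estimates and Theorem \ref{SBM} are proved in Section \ref{sec-proof}. Section \ref{sec-cond} deals with the snake of unit duration, and Section \ref{sec-map} derives Theorems \ref{allballs}, \ref{exact} and \ref{fixed}.

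\section{Background on the Brownian snake}\label{sec-snake}

General references for this section are \cite{Book,LGW}.

\head{The labeled tree.} Let $\N_z$ be the excursion measure of the one-dimensional Brownian snake $(W_s)_{0\leq s\leq\sigma}$ from $z$. Its lifetime process $\zeta$ is normalized by $\N_z(\sup\zeta>t)=1/(2t)$. This process codes a compact rooted $\R$-tree $\T$, with projection $p_\zeta:[0,\sigma]\to\T$. The volume measure of $\T$ is the image of Lebesgue measure under $p_\zeta$. The vertex $v=p_\zeta(s)$ carries the label $\Gamma_v=\wh W_s$, the endpoint of the path $W_s$. We set $\Gamma_*=\min\Gamma$. For $a\neq z$,
\begin{equation}\label{hit}
\N_z(\Gamma\text{ visits }a)=\frac{3}{2(a-z)^2},
\end{equation}
and $\N_z^a$ denotes $\N_z$ conditioned on this event. We also set
$$\N_0^{(1)}=\N_0(\cdot\mid\sigma=1),\qquad \N_0^{[1,2]}=\N_0(\cdot\mid1\leq\sigma\leq2).$$

Scaling by $\alpha>0$ multiplies labels by $\alpha$, distances in $\T$ by $\alpha^2$ and volumes by $\alpha^4$. It maps $\N_0$ to $\alpha^2\N_0$. Scaling by $\sigma^{-1/4}$ maps $\N_0^{[1,2]}$ to $\N_0^{(1)}$. Under $\N_0^{(1)}$, the function $\wh W$ is H\"older continuous with exponent $1/5$, it attains its minimum at a unique time, and $\max|\Gamma|$ has moments of all orders. Moreover, $\N_0^{(1)}$ is invariant under re-rooting the tree at $p_\zeta(s)$ and subtracting $\wh W_s$ from all labels, for each fixed $s\in[0,1]$.

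\head{Truncation and the special Markov property.} Let $I$ be an open interval containing $z$. The tree truncated outside $I$ is obtained by stopping every ancestral line when its label first leaves $I$. The exit measure $\mathcal{Z}^I$ is a finite measure on $\partial I$, determined by the truncated tree. The special Markov property \cite{SMP} states that, under $\N_z$ and given the truncated tree, the removed subtrees form a Poisson measure with intensity $\int\mathcal{Z}^I(\dd y)\,\N_y$.

\head{Local times.} The occupation measure $\mathcal{O}$ is the image of the volume measure under $\Gamma$. It has $\N_z$-a.e.\ a continuous density $(L^a)_{a\in\R}$ \cite{BMJ}. By \eqref{hit}, only finitely many removed subtrees visit a given compact subset of $I$. Hence the occupation measure of the truncated tree also has a continuous density on $I$, for which we use the same notation.

We write $\bn_z$ for the law under $\N_z$ of the tree truncated outside $(-1,1)$, we set $\bn=\bn_0$, and we let $Z$ be the total mass of the corresponding exit measure. Let $G$ be the Green operator of Brownian motion in $(-1,1)$, whose kernel is $G(z,x)=(1+z\wedge x)(1-z\vee x)$. If $f\geq0$ is bounded and $\alpha\geq0$, then
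\begin{equation}\label{inteq}
u(z)=\bn_z\big(1-e^{-\langle\mathcal{O},f\rangle-\alpha Z}\big)\quad\text{solves}\quad u+2G(u^2)=Gf+\alpha.
\end{equation}
See \cite{Dy} and \cite[Chapters IV and V]{Book}.

\section{Upcrossings in the labeled tree}\label{sec-up}

For subsets $A\subset B$ of a topological space, let $\kappa(A,B)$ be the number of connected components of $B$ that meet $A$. Then
\begin{equation}\label{mono}
\kappa(A,B)\leq\kappa(A',B')\qquad\text{whenever }A\subset A'\subset B'\subset B,
\end{equation}
because each component counted on the left contains a component counted on the right. For a real function $f$ and $a<b$, set $\beta_f(a,b)=\kappa(\{f\geq b\},\{f>a\})$. We write $\beta=\beta_\Gamma$, which is finite by uniform continuity of $\Gamma$.

\begin{definition}\label{defU}
An upcrossing from $a$ to $b$ is a connected component of $\{\Gamma>a\}$ that meets $\{\Gamma\geq b\}$ and does not contain the root. The number of these upcrossings is denoted by $U_{a,b}$.
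\end{definition}

Clearly $0\leq\beta(a,b)-U_{a,b}\leq1$, and the argument for \eqref{mono} gives
\begin{equation}\label{monoU}
U_{a,b}\leq U_{a',b'}\qquad\text{if }a\leq a'<b'\leq b.
\end{equation}
Equivalently, $U_{a,b}$ counts the segments going from a vertex with label $a$ to a descendant with label $b$ through labels in $(a,b)$, where two segments are identified if they share a nontrivial initial part. For fixed levels this is the notion used in \cite{LG}. We will compare $U_{a,b}$ with
$$\mu_{a,b}:=c\,(b-a)^{-3}L^a.$$
Both quantities are unchanged when the tree and the levels are scaled together. Both are also \emph{additive}: if the tree is cut at vertices whose labels belong to a discrete set disjoint from $[a,b]$, each quantity is the sum of its values on the pieces. For $U_{a,b}$, the reason is that none of the above segments is cut.

We now recall what is known at a single level. Let $\nu(\dd y,\dd H)$ be the joint law of the boundary size and of the maximal label under the excursion measure $\mathbb{M}_0$ of \cite{ALG}, with $H=0$ for negative excursions. Its first marginal is $\sqrt{3/(2\pi)}\,y^{-5/2}\dd y$, its image under $(y,H)\mapsto(\alpha^2y,\alpha H)$ is $\alpha^3\nu$, and
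$$\nu(H\geq\ve)=c\,\ve^{-3}.$$
Take a Poisson measure with intensity $\dd t\otimes\nu$ on $\R_+\times(0,\infty)\times\R_+$. Let $X_t$ be the compensated sum of the coordinates $y$ up to time $t$, so that $X$ is a centered stable process with no negative jumps. Set $\tau_u=\inf\{t:X_t=-u\}$, and let $\mathcal{P}_t$ be the point measure formed by the positive coordinates $H$ up to time $t$.

\begin{proposition}[\cite{ALG,LGR,Mar}]\label{excu}
Let $a\neq z$. Under $\N_z^a$, the exit mass at $a$ from the component of $\R\setminus\{a\}$ containing $z$ is positive. Given that it equals $u$, the pair $(L^a,(U_{a,a+\ve})_{\ve>0})$ has the same law as $(\tau_u,(\mathcal{P}_{\tau_u}[\ve,\infty))_{\ve>0})$.
\end{proposition}

Indeed, by the special Markov property and \cite[Proposition 3 and Theorem 4]{ALG}, the boundary sizes of the excursions away from $a$ are the jumps of a branching process $\mathcal{X}$ with mechanism $t\mapsto\sqrt{8/3}\,t^{3/2}$ started from $u$. Given $\mathcal{X}$, the excursions are independent and follow $\mathbb{M}_0$ conditioned on the boundary size. One has $L^a=\int_0^\infty\mathcal{X}_t\,\dd t$ \cite[Proposition 26]{LGR}, and Lamperti's time change gives the form above, as explained in \cite[Sections 1 and 2]{Mar}. The tail of $H$ is given by \cite[Lemma 25]{ALG}. Its constant equals $c$, as one sees by comparing the law of large numbers for $\mathcal{P}$ with the convergence $\ve^3U_{a,a+\ve}\to cL^a$ of \cite[Section 3]{LG}.

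Here are our two main estimates for the snake.

\begin{theorem}\label{snakebound}
For every $p\geq1$ there is a constant $C_p$ such that, for all small $r>0$, the following holds with $\N_0^{[1,2]}$-probability at least $1-r^p$. For all real $a,b$ with $r\leq b-a\leq1$,
\begin{equation}\label{bound}
|U_{a,b}-\mu_{a,b}|\leq C_p\Big(\sqrt{\mu_{a,b}\log(1/r)}+\log(1/r)\Big).
\end{equation}
\end{theorem}

Set $\phi(\ve)=\sqrt{2c\,\ve^{-3}\log(1/\ve)}$ and
$$\Theta_{a,\ve}=\frac{U_{a,a+\ve}-\mu_{a,a+\ve}}{\phi(\ve)},\qquad
\Theta'_{a,\ve}=\frac{U_{a-,a+\ve}-\mu_{a,a+\ve}}{\phi(\ve)},$$
where $U_{a-,b}=\lim_{a'\uparrow a}U_{a',b}$. The second quantity will allow us to pass from closed balls to open balls.

\begin{theorem}\label{snakeexact}
The following holds $\N_0$-a.e.\ for every compact interval $J\subset(0,\infty)$ with nonempty interior.
\begin{enumerate}
\item[\rm(i)] For either sign, $\sup_{a\in J}(\pm\Theta_{a,\ve})\to\sup_{a\in J}\sqrt{L^a}$ as $\ve\to0$.
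\item[\rm(ii)] If $L$ is not identically zero on $J$, then for every $\theta\in(0,1)$ the set
$$\{a\in J:L^a>0,\ \limsup\nolimits_{\ve\to0}\Theta_{a,\ve}\geq\theta\sqrt{L^a}\}$$
has Hausdorff dimension $1-\theta^2$.
\item[\rm(iii)] $\sup_{a\in J}|\Theta_{a,\ve}-\Theta'_{a,\ve}|\to0$ as $\ve\to0$.
\end{enumerate}
\end{theorem}

\section{Auxiliary lemmas}\label{sec-lem}

For given $a<b$ and $\theta\in\R$, set $\Phi_\theta=\theta U_{a,b}-(e^\theta-1)\mu_{a,b}$. This quantity vanishes unless $\Gamma$ visits $a$.

\begin{lemma}\label{expo}
If $z\neq a$, then $\N_z^a(e^{\Phi_\theta})\leq1$, with equality when $\theta\leq0$.
\end{lemma}

\begin{proof}
Put $\ve=b-a$. The martingale $M_t=\exp(\theta\mathcal{P}_t[\ve,\infty)-(e^\theta-1)c\ve^{-3}t)$ is the density process of a law $\widetilde\P$ under which the intensity of the atoms with $H\geq\ve$ is multiplied by $e^\theta$. Hence $\E[M_{\tau_u}]=\widetilde\P(\tau_u<\infty)\leq1$. If $\theta\leq0$, the process $X$ under $\widetilde\P$ is obtained from the original one by deleting some positive jumps, so it still reaches $-u$. It remains to apply Proposition \ref{excu}.
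\end{proof}

For a function $\ell$ on $\R$, we write
$$\|\ell\|=\sup_a|\ell(a)|+\sup_{a\neq a'}\frac{|\ell(a)-\ell(a')|}{|a-a'|^{1/2}}.$$

\begin{lemma}\label{moments}
{\rm(i)} Let $x,x'\in(-1,1)$ and let $p\geq1$ be an integer. Then $\bn(Z^p)$ and $\bn((L^x)^p)$ are at most $p!\,8^p$. If $p$ is even, $\bn((L^x-L^{x'})^p)\leq p!\,(16|x-x'|)^p$. If $x\neq0$, $\bn(L^x)=1-|x|$.

{\rm(ii)} The norm $\|L\|$ has moments of all orders under $\N_0^{[1,2]}$ and under $\N_0^{(1)}$.
\end{lemma}

\begin{proof}
Let $m_p(z)=\bn_z((\langle\mathcal{O},f\rangle+\alpha Z)^p)$. Expanding \eqref{inteq} gives
$$m_1=Gf+\alpha,\qquad m_p=2\sum_{j=1}^{p-1}\binom pj G(m_jm_{p-j})\quad(p\geq2).$$
These identities are polynomial in $f$, so they extend to bounded $f$ of arbitrary sign. Since $G1\leq1$, comparison with the recursion for Catalan numbers yields
\begin{equation}\label{mp}
\|m_p\|_\infty\leq p!\,(8\|Gf+\alpha\|_\infty)^p.
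\end{equation}
The kernel of $G$ is bounded by $1$ and is $2$-Lipschitz in each variable. Take $(f,\alpha)=(0,1)$, or take $\alpha=0$ and let $f$ approximate $\delta_x$ or $\delta_x-\delta_{x'}$. The bounds of (i) then follow from Fatou's lemma. When $x\neq0$, the approximations of $L^x$ are bounded in $L^2(\bn)$ and vanish outside a set of finite measure. Hence $\bn(L^x)=G(0,x)=1-|x|$.

On $\{\max|\Gamma|<K\}$, truncation outside $(-K,K)$ has no effect. By scaling, we get for $K\geq1$, even $p$ and all real $a,a'$,
$$\N_0\big((L^a-L^{a'})^p;\ \max|\Gamma|<K\big)\leq p!\,(16K^2|a-a'|)^p.$$
We split according to the dyadic size of $\max|\Gamma|$, which has all moments under $\N_0^{[1,2]}$, and use the Cauchy--Schwarz inequality. This gives $\N_0^{[1,2]}(|L^a-L^{a'}|^p)\leq C_p|a-a'|^p$. By Kolmogorov's lemma, the $\frac12$-H\"older seminorm of $L$ on $[j,j+1]$ has all its moments bounded uniformly in $j\in\Z$. This seminorm vanishes when $|j|>\max|\Gamma|+1$, so summing over $j$ proves (ii) under $\N_0^{[1,2]}$. Scaling gives the result under $\N_0^{(1)}$.
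\end{proof}

We next study the error contributed by one truncated tree. Let $\Q=[\frac14,\frac34]\times[\frac1{64},\frac18]$, with the supremum distance. For $q=(x,u)\in\Q$ and $i\in\{0,1\}$, set
$$F^i_q=U_{x-i,\,x-i+u}-\mu_{x-i,\,x-i+u}.$$

\begin{lemma}\label{piece}
For $q=(x,u)\in\Q$, we have $\bn(F^i_q)=0$ and $\bn((F^0_q)^2)+\bn((F^1_q)^2)=c\,u^{-3}$. There are constants $\gamma,C>0$ such that, for all $q,q'\in\Q$,
$$\bn(f^2e^{\gamma|f|})\leq C\ \text{ if }f=F^i_q,\qquad
\bn(f^2e^{\gamma|f|})\leq C|q-q'|^{1/2}\ \text{ if }f=F^i_q-F^i_{q'}.$$
\end{lemma}

\begin{proof}
Consider any $a,b$ with $\frac14\leq|a|\leq\frac34$ and $a+\frac1{64}\leq b<1$. Let $E$ be the event that the truncated tree visits $a$. By \eqref{hit}, $\bn(E)\leq24$. Under $\N_0$, the variable $\Phi_\theta$ is the sum of its values on the truncated tree and on the removed subtrees. Given the truncated tree, the probability that no removed subtree visits $a$ is at least $e^{-24Z}$. Lemma \ref{expo} therefore gives
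$$\bn(e^{\Phi_1-24Z};E)\leq\N_0(e^{\Phi_1};\Gamma\text{ visits }a)\leq24.$$
Now $U_{a,b}=(\Phi_1-24Z)+(e-1)\mu_{a,b}+24Z$. By H\"older's inequality and Lemma \ref{moments}(i), there are $\gamma_0,C>0$, independent of $a$ and $b$, such that
\begin{equation}\label{expmom}
\bn\big(e^{\gamma_0(U_{a,b}+\mu_{a,b})};E\big)\leq C.
\end{equation}

Let $\theta\leq0$. Lemma \ref{expo} shows that $\N_z(e^{\Phi_\theta}-1)=0$ for $z=0,\pm1$. By the special Markov property, the product of the values of $e^{\Phi_\theta}$ on the removed subtrees has conditional mean one. It follows that $\bn(e^{\Phi_\theta}-1)=0$. Thanks to \eqref{expmom}, we may differentiate twice at $\theta=0-$, and we obtain
\begin{equation}\label{meanvar}
\bn(U_{a,b})=\bn\big((U_{a,b}-\mu_{a,b})^2\big)=\bn(\mu_{a,b})=c\,(b-a)^{-3}(1-|a|).
\end{equation}
This proves every assertion except the one about $f=F^i_q-F^i_{q'}$.

Let $(a,b)$ and $(a',b')$ be the pairs of levels appearing in $F^i_q$ and $F^i_{q'}$. By \eqref{monoU} and \eqref{meanvar},
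$$\bn(|U_{a,b}-U_{a',b'}|)\leq\bn(U_{a,b}+U_{a',b'}-2U_{a\wedge a',\,b\vee b'})\leq C|q-q'|.$$
The same bound holds for $\mu$, by Lemma \ref{moments}(i) and the bound on $\bn(E)$. Thus $\bn(|f|)\leq C|q-q'|$. We conclude from \eqref{expmom} and the inequality $\bn(f^2e^{\gamma|f|})^2\leq\bn(|f|)\,\bn(|f|^3e^{2\gamma|f|})$.
\end{proof}

The last lemma turns a bound at each level into a bound at all levels. We state it abstractly so that it also applies to super-Brownian motion.

\begin{lemma}\label{uniform}
On a probability space, let $(U_{a,b})_{a<b}$ be nonnegative variables satisfying \eqref{monoU}, let $L\geq0$ be a random continuous function, and define $\mu_{a,b}$ and $\Phi_\theta$ as above. Assume that, for some constant $K$, we have $\E[e^{\Phi_\theta}]\leq K(1+a^{-2})$ for almost every $a$, all $b>a$ and all $\theta\in[-1,1]$. Let $p\geq1$. For small $r$, outside an event of probability at most $r^p$, either $\|L\|>1/r$, or \eqref{bound} holds whenever $|a|\leq1/r$ and $r\leq b-a\leq1$. The constant $C_p$ depends only on $p$.
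\end{lemma}

\begin{proof}
Choose $\omega\in(\frac13,\frac23)$ so that the grid $r^8(\Z+\omega)$ avoids the exceptional values of $a$, and set $\xi=(p+40)\log(1/r)$. Consider grid points $a,b$ with $|a|\leq2/r$ and $r/2\leq b-a\leq2$, and values $\theta=\pm1/j$ with $j$ an integer in $[1,r^{-3}]$. There are $O(r^{-20})$ such triples, and for each of them $\P(\Phi_\theta>\xi)=O(r^{-16}e^{-\xi})$. Recall that $e^\theta-1-\theta\leq\theta^2$. Outside an event of probability at most $r^p$, we thus have, for all these $a,b,j$,
$$|U_{a,b}-\mu_{a,b}|\leq\mu_{a,b}/j+j\xi.$$
Suppose that $\|L\|\leq1/r$. Then $\mu_{a,b}\leq8cr^{-4}$, so we may take $j=1+\lfloor\sqrt{\mu_{a,b}/\xi}\rfloor$, and the right-hand side is at most $2\sqrt{\mu_{a,b}\xi}+\xi$.

A general interval $[a,b]$ contains a grid interval, and is contained in another one, whose endpoints are within $r^8$ of its own. Replacing $[a,b]$ by either of them changes $\mu_{a,b}$ by at most a numerical constant, since $\|L\|\leq1/r$. The result now follows from \eqref{monoU}.
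\end{proof}

\section{Proofs of Theorems \ref{snakebound}, \ref{snakeexact} and \ref{SBM}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{snakebound}]
By Lemma \ref{expo} and \eqref{hit}, Lemma \ref{uniform} applies under $\N_0^{[1,2]}$. We use it with $p+1$ in place of $p$. The probability that $\|L\|$ or $\max|\Gamma|$ exceeds $1/r$ decays faster than any power of $r$. Finally, $U_{a,b}=\mu_{a,b}=0$ when $|a|>\max|\Gamma|$.
\end{proof}

Applying the Borel--Cantelli lemma along $r=2^{-m}$, and then scaling, we get the following consequence. Both $\N_z$-a.e.\ and $\N_0^{(1)}$-a.s., for all small $\ve$ and all $a\in\R$,
\begin{equation}\label{crude}
|\Theta_{a,\ve}|\vee|\Theta'_{a,\ve}|\leq C(\sqrt{L^a}+\ve).
\end{equation}

\begin{proof}[Proof of Theorem \ref{snakeexact}]
Fix $\delta\in(0,1)$ and an integer $K\geq1$. It is enough to argue under $\N_0^\delta$, on the event $\{\sup L<K/2\}$, and to treat compact intervals $J\subset(\delta,K)$. For $m\geq1$ and $\omega\in\{0,\frac12\}$, set
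$$r=2^{-m},\qquad T=r^{-3},\qquad w=\log(1/r),\qquad a_k=\delta+r(k+\omega)\quad(k\in\Z).$$

We cut the tree into pieces. The piece of generation $0$ is the tree truncated outside $(-\infty,a_0)$. It determines whether $\delta$ is visited, so the special Markov property remains valid under $\N_0^\delta$. Inductively, each subtree left over after generation $j$ starts from some level $a_k$. Its truncation outside $(a_{k-1},a_{k+1})$ is called a piece of generation $j+1$ and of type $k$. We normalize such a piece by subtracting $a_k$ from its labels and scaling by $1/r$. There are finitely many generations, by uniform continuity of $\Gamma$.

Let $r^2z_j(k)$ be the total exit mass at $a_k$ of generation $j$, before normalization, and set $A_k=\sum_jz_j(k)<\infty$. By repeated use of the special Markov property, given generations $0,\ldots,j$, the normalized pieces of generation $j+1$ and of the different types $k$ form independent Poisson measures with intensities $z_j(k)\,\bn$. Give each such piece of type $k$ an independent uniform time in the interval
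$$\Big(\sum_{i<j}z_i(k),\ \sum_{i\leq j}z_i(k)\Big].$$
On an enlarged space, add independent Poisson atoms with intensity $\dd t\otimes\bn$ on $(A_k,\infty)$. Let $\mathcal{M}_k$ be the resulting point measure.

The measures $\mathcal{M}_k$, $k\in\Z$, are independent Poisson measures with intensity $\dd t\otimes\bn$. To check this, take finitely many test functions $f_k\geq0$ supported on sets of finite intensity, and consider
$$\exp\Big(-\sum_k\int f_k\,\dd\mathcal{M}_k+\sum_k\int(1-e^{-f_k})\,\dd t\,\dd\bn\Big).$$
Restricting the integrals to the time intervals filled by the first $j$ generations gives a bounded martingale in $j$ with mean one. The final completion multiplies its limit by a factor with conditional mean one. This identifies the joint Laplace functional.

Write $S_k(t;f)$ for the sum of $f$ over the atoms of $\mathcal{M}_k$ with time at most $t$. Let $k\geq0$ and $q=(x,u)\in\Q$, and put $a=a_k+rx$ and $\ve=ru$. Only pieces of types $k$ and $k+1$ can visit $[a,a+\ve]$, so additivity gives
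\begin{align}
T\,L^a&=S_k(A_k;L^x)+S_{k+1}(A_{k+1};L^{x-1}),\label{sumL}\\
U_{a,a+\ve}-\mu_{a,a+\ve}&=S_k(A_k;F^0_q)+S_{k+1}(A_{k+1};F^1_q).\label{sumF}
\end{align}
The times $A_k$ are not independent of the measures $\mathcal{M}_k$. We therefore compare \eqref{sumF} with its value at a deterministic time. For $s>0$, set
$$Y_k(s,q)=\frac{S_k(sT;F^0_q)+S_{k+1}(sT;F^1_q)}{\sqrt{2c\,u^{-3}\,Tw}}.$$
For $j\geq6$, let $\Q_j=\Q\cap2^{-j}\Z^2$, and let $\pi_j:\Q\to\Q_j$ round both coordinates down.

\begin{lemma}\label{compare}
There is a constant $C_K$ such that, a.s.\ on $\{\sup L<K/2\}$, the following holds for each $j\geq6$ and all large $m$. Let $0\leq k\leq K/r$ and $q=(x,u)\in(\frac14,\frac34]\times(\frac1{32},\frac1{16}]$, and put $a=a_k+rx$ and $\ve=ru$. If $s\in(0,K]$ and $|s-L^a|\leq2^{-j}$, then both $\Theta_{a,\ve}$ and $\Theta'_{a,\ve}$ are within $C_K2^{-j/4}$ of $Y_k(s,\pi_jq)$.
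\end{lemma}

We first finish the proof of the theorem, and then prove the lemma. Every pair $(a,\ve)$ with $a\in J$ and $\ve$ small has the form required in the lemma, for suitable $m$, $\omega$ and $k$. Letting $j\to\infty$, we already get (iii).

Fix $s,\theta,\eta>0$ and $q\in\Q$. By Lemma \ref{piece}, the numerator of $Y_k(s,q)$ is a sum of $T$ independent copies of a fixed centered variable, which has variance $scu^{-3}$ and an exponential moment. Cram\'er's theorem on moderate deviations gives
$$\P\big(Y_k(s,q)\geq\theta\sqrt s\big)=r^{\theta^2+o(1)}\qquad(m\to\infty).$$
Let $\mathcal{K}_m(s,q,\theta)$ be the set of integers $k\in[0,K/r]$ for which this event occurs. Then a.s., for all large $m$:
\begin{enumerate}
\item[(a)] $\#\mathcal{K}_m(s,q,\theta)\leq r^{\theta^2-1-\eta}$;
\item[(b)] every subinterval of $[0,K/r]$ of length $r^{-\theta^2-\eta}$ meets $\mathcal{K}_m(s,q,\theta)$.
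\end{enumerate}
Indeed, (a) fails with probability at most $r^{\eta+o(1)}$, by Markov's inequality. The variables $Y_k(s,q)$ with $k$ even are independent, so (b) fails with probability $O(r^{-1}\exp(-r^{-\eta/2}))$. Both bounds are summable in $m$. We may assume that (a) and (b) hold for all rational parameters and both values of $\omega$, and also with $-Y_k$ in place of $Y_k$.

\smallskip
\emph{Upper bounds.} Fix $j$. In Lemma \ref{compare}, take for $s$ the smallest multiple of $2^{-j}$ exceeding $L^a$. Only finitely many pairs $(s,\pi_jq)$ then occur. If $\theta>1$, the corresponding sets $\mathcal{K}_m$ are eventually empty, by (a). Hence, for small $\ve$ and all $a\in J$,
$$|\Theta_{a,\ve}|\leq\theta\sqrt{L^a+2^{-j}}+C_K2^{-j/4}.$$
Letting $j\to\infty$ and $\theta\downarrow1$ gives the upper bound in (i).

Next let $0<\theta'<\theta<1$ with $\theta'$ rational, and let $\ell_0>0$. Choose $j$ large in terms of $\theta,\theta',\ell_0,K$. Consider a point $a$ of the set in (ii) such that $L^a\geq\ell_0$. By Lemma \ref{compare}, for infinitely many $m$, it lies in an interval $[a_k,a_{k+1}]$ with $k$ in one of the finitely many sets $\mathcal{K}_m(s,\pi_jq,\theta')$. By (a), there are $O(r^{\theta'^2-1-\eta})$ such intervals, each of length $r$. These points thus form a set of dimension at most $1-\theta'^2+\eta$. Letting $\eta\downarrow0$, $\theta'\uparrow\theta$ and $\ell_0\downarrow0$ gives the upper bound in (ii).

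\smallskip
\emph{Lower bounds.} Let $\theta\in(0,1)$, and choose rationals $\theta'>\theta$ and $\eta>0$ with $\alpha:=1-\theta'^2-\eta>0$. Pick a point of $J$ where $L$ is positive. We can find $j$, a rational $s\in(0,K]$, and an arbitrarily short nontrivial compact interval $J'\subset J$ containing this point, such that
$$|s-L^a|\leq2^{-j}\quad\text{and}\quad\theta'\sqrt s-C_K2^{-j/4}\geq\theta\sqrt{L^a}\qquad\text{for all }a\in J'.$$
Take $\omega=0$, write $\ve=ru$ with $u\in(\frac1{32},\frac1{16}]$, and apply (b) with $\theta'$ to the finitely many points $\pi_j(\frac12,u)$. Together with Lemma \ref{compare}, this shows the following for every small $\ve$. Each subinterval of $J'$ of length $2r^\alpha$ contains an interval $a_k+r[\frac12,\frac12+2^{-j})$ on which $\Theta_{a,\ve}\geq\theta\sqrt{L^a}$. The same is true for $-\Theta$, and (i) follows.

For (ii) we use the mass transference principle \cite{BV} in the following form. Suppose that $\alpha'\in(0,1)$, that $x_i\in J'$ and $r_i\to0$, and that every point of $J'$ lies in infinitely many intervals $(x_i-r_i^{\alpha'},x_i+r_i^{\alpha'})$. Then the set of points lying in infinitely many intervals $(x_i-r_i,x_i+r_i)$ has dimension at least $\alpha'$. The intervals just found, with $\ve=r/16$, satisfy this assumption for every $\alpha'<\alpha$. A point lying in infinitely many of them belongs to the set in (ii). Letting $\alpha\uparrow1-\theta^2$ completes the proof.
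\end{proof}

\begin{proof}[Proof of Lemma \ref{compare}]
Suppose that $f$ is $\bn$-integrable and $\bn(f^2e^{\gamma|f|})\leq V$. Then $\bn(e^{\theta f}-1-\theta f)\leq\theta^2V/2$ for $|\theta|\leq\gamma$. Doob's inequality for the exponential martingale, with $|\theta|=\gamma\wedge\sqrt{2\xi/(t_0V)}$, gives Bernstein's bound
\begin{equation}\label{bern}
\P\Big(\sup_{t\leq t_0}|S_k(t;f)-t\,\bn(f)|>\sqrt{2t_0V\xi}+\xi/\gamma\Big)\leq2e^{-\xi}.
\end{equation}
We always take $\xi\geq2w$. A union bound over the indices $0\leq k\leq K/r+2$ then leaves a probability that is summable in $m$.

We first locate the times $A_k$. By \eqref{bern} and Lemma \ref{moments}(i), a.s.\ for $x\in\{\pm\frac13,\pm\frac23\}$,
$$T^{-1}S_k(sT;L^x)=s(1-|x|)+o(1),$$
uniformly in $s\leq K$ and in these indices $k$. For large $m$ this forces $A_k\leq KT$, since otherwise \eqref{sumL} would give $L^{a_k+r/3}\geq2K/3-o(1)$. Using \eqref{sumL} again, we get
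$$L^{a_k+rx}=(1-x)A_k/T+xA_{k+1}/T+o(1)\qquad\text{for }x=\tfrac13,\tfrac23.$$
We solve these two equations and use the uniform continuity of $L$. Uniformly in $0\leq k\leq K/r+1$,
\begin{equation}\label{times}
A_k/T=2L^{a_k+r/3}-L^{a_k+2r/3}+o(1)=L^{a_k}+o(1).
\end{equation}

We next control oscillations. For $6\leq l\leq8m$, there are $O(4^l)$ pairs $q,q'\in\Q_l$ with $|q-q'|\leq2^{2-l}$. Apply \eqref{bern} to $f=F^i_q-F^i_{q'}$, with $V=C2^{-l/2}$ from Lemma \ref{piece} and $\xi=2w+2l=O(w)$. Since $\sum_l4^le^{-2l}<\infty$, a.s.\ for large $m$ we have, for all these pairs and all $k$,
$$\sup_{s\leq K}|S_k(sT;F^i_q)-S_k(sT;F^i_{q'})|\leq C_K\big(2^{-l/4}\sqrt{Tw}+w\big).$$
Now fix $j$. We also apply \eqref{bern} with $\xi=2w$ to the functions $F^i_q$, $q\in\Q_j$. We do so on $[0,KT]$, and on each time window of length $2^{2-j}T$ starting at a multiple of $2^{-j}T$ in $[0,KT]$. The sums are then at most $C_K\sqrt{Tw}$ in absolute value, and their oscillation on each window is at most $C(2^{-j/2}\sqrt{Tw}+w)$.

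Join a point $q\in\Q_{8m}$ to $\pi_jq$ through the points $\pi_lq$, $j\leq l\leq8m$, and sum the preceding bounds, noting that $mw=o(\sqrt{Tw})$. For large $m$ we obtain
\begin{equation}\label{chain}
|S_k(sT;F^i_q)|\leq C_K\sqrt{Tw},\qquad|S_k(sT;F^i_q)-S_k(s'T;F^i_{q'})|\leq C_K2^{-j/4}\sqrt{Tw},
\end{equation}
whenever $q,q'\in\Q_{8m}$, $s,s'\in[0,K]$ and $|q-q'|\vee|s-s'|\leq2^{1-j}$.

Finally, let $q,a,\ve,s$ be as in the lemma. Choose $q^\pm=(x^\pm,u^\pm)\in\Q_{8m}$ within $2r^8$ of $q$, with
$$x^-<x\leq x^+,\qquad x^++u^+\leq x+u\leq x^-+u^-.$$
By \eqref{monoU}, both $U_{a,a+\ve}$ and $U_{a-,a+\ve}$ lie between the upcrossing numbers associated with $q^-$ and $q^+$. The corresponding values of $\mu$ differ from $\mu_{a,a+\ve}$ by $o(1)$, because $\|L\|<\infty$. We apply \eqref{sumF} to $q^\pm$. By \eqref{times} and \eqref{chain}, replacing $(A_k,A_{k+1},q^\pm)$ with $(sT,sT,\pi_jq)$ changes its right-hand side by at most $2C_K2^{-j/4}\sqrt{Tw}$. The ratio of $\phi(\ve)$ to the denominator of $Y_k(s,\pi_jq)$ is $1+O(2^{-j})+o(1)$. Together with the first bound in \eqref{chain}, this proves the lemma.
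\end{proof}

\begin{proof}[Proof of Theorem \ref{SBM}]
The labeled genealogical trees of $\mathbf{X}$ are the atoms of a Poisson measure with intensity $\int\mathbf{X}_0(\dd z)\,\N_z$, and $\int_0^\infty\mathbf{X}_t\,\dd t$ is the sum of their occupation measures \cite[Chapter IV]{Book}. By \eqref{hit}, only finitely many atoms started outside $[-K-2,K+2]$ visit $[-K-1,K+1]$, and each of them satisfies \eqref{crude}. We may thus assume that $\mathbf{X}_0$ has compact support.

With probability tending to one as $K'\to\infty$, truncating all atoms outside $(-K',K')$ has no effect. After scaling by $1/K'$, the cumulants of the sum of $\langle\mathcal{O},f\rangle$ over the truncated atoms are the integrals of the functions $m_p$ against a finite measure. By \eqref{mp} and Fatou's lemma, for even $p$, the $p$-th moment of $\mathrm{L}^a-\mathrm{L}^{a'}$ on the event of no truncation is $O(|a-a'|^p)$. Kolmogorov's lemma shows that $\|\mathrm{L}\|<\infty$ a.s.

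For almost every $a$, we have $\mathbf{X}_0(\{a\})=0$, and $\mathrm{L}^a$ is a.s.\ the sum of the local times of the atoms. Sum $\Phi_\theta$ over the atoms started at distance more than $\eta$ from $a$. By Lemma \ref{expo} and the exponential formula, the exponential of this sum has mean at most one. We let $\eta\to0$ and use Fatou's lemma. The case $\theta=1$ shows that the total number of upcrossings is finite, and the bound then passes to the limit for every $\theta$. So Lemma \ref{uniform} applies to the total upcrossing numbers and to $\mathrm{L}$. The Borel--Cantelli lemma along $r=2^{-m}$ completes the proof.
\end{proof}

\section{The excursion measure with unit duration}\label{sec-cond}

We now transfer our results to $\N_0^{(1)}$, and then to the random level $\Gamma_*+h$.

\begin{proposition}\label{unit}
{\rm(a)} Let $p\geq1$. For small $r$, with $\N_0^{(1)}$-probability at least $1-r^p$, the bound \eqref{bound} holds whenever $r\leq b-a\leq\frac12$, with $\beta(a,b)$ in place of $U_{a,b}$ and $C_p+1$ in place of $C_p$.

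{\rm(b)} Properties {\rm(i)--(iii)} of Theorem \ref{snakeexact} hold $\N_0^{(1)}$-a.s.\ for every interval $J\subset\R$ with nonempty interior.
\end{proposition}

\begin{proof}
Part (a) follows from Theorem \ref{snakebound}, by scaling by $\sigma^{-1/4}\in[\frac12,1]$.

The conclusion of Theorem \ref{snakeexact} is invariant under scaling, so it holds under $\N_0^{(1)}$. Changing the root alters $U_{a,b}$ by at most one, since $\beta$ does not depend on the root. By re-rooting invariance, the conclusion therefore holds for all compact intervals $J\subset(\wh W_s,\infty)$ and all rational $s\in[0,1]$. It thus holds for all compact intervals $J\subset(\Gamma_*,\infty)$. Levels above $\max\Gamma$ contribute nothing. Levels below $\Gamma_*+\eta$ are controlled by \eqref{crude}, and $L$ is uniformly small there when $\eta$ is small. This gives (b).
\end{proof}

Let $\mathcal{B}(\Gamma,a)$ be a measurable property of the labeled tree and of a level $a$. We call it an \emph{upper property} if, for every $\eta>0$, it depends on the labels only through $\Gamma\vee(a-\eta)$.

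\begin{lemma}\label{shift}
Suppose that an upper property holds $\N_0^{(1)}$-a.s.\ for Lebesgue almost every $a>\Gamma_*$. Then, for each fixed $h>0$, it holds $\N_0^{(1)}$-a.s.\ for $a=\Gamma_*+h$.
\end{lemma}

\begin{proof}
We condition on $\zeta$. For rationals $s\in(0,1)$ and $0<t<t'<\zeta_s$, let $d(v)$ be the height of the last common ancestor of $v$ and $p_\zeta(s)$, and set
$$g(v)=\frac{(d(v)-t)^+}{t'-t}\wedge1,\qquad\xi=W_s(t')-W_s(t).$$
The variable $\xi$ is Gaussian with variance $t'-t$, and its covariance with $\Gamma_v$ is $(t'-t)g(v)$. Hence $\Gamma^0:=\Gamma-\xi g$ is independent of $\xi$. Put $\Gamma^u=\Gamma^0+ug$, so that $\Gamma^\xi=\Gamma$. Call $u$ admissible if $\Gamma^u$ attains its minimum on $\{g=1\}$, and $\Gamma^u<\min\Gamma^u+h/2$ on $\{g>0\}$.

The minimum of $\Gamma$ is attained at a leaf $v_*$, since $\wh W$ has a unique minimizing time. The subtree above an ancestor of $v_*$ shrinks to $\{v_*\}$ as this ancestor tends to $v_*$. Consequently, $\xi$ is a.s.\ admissible for at least one of our countably many triples $(s,t,t')$. It is therefore enough to fix such a triple, to condition also on $\Gamma^0$, and to prove that $\mathcal{B}(\Gamma^u,\min\Gamma^u+h)$ holds for almost every admissible $u$.

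For admissible $u$, we have $\min\Gamma^u=m_0+u$, where $m_0=\min_{\{g=1\}}\Gamma^0$. Let $I$ be an open interval of length $h/4$ in which the admissible values have positive measure. Since $\xi$ has a positive density, our assumption provides an admissible $u_0\in I$ such that $\mathcal{B}(\Gamma^{u_0},a)$ holds for almost every $a>m_0+u_0$. Let $u\in I$ be admissible and put $a=m_0+u+h$. The functions $\Gamma^u$ and $\Gamma^{u_0}$ agree on $\{g=0\}$, and both are smaller than $a-h/4$ elsewhere. So $\mathcal{B}(\Gamma^u,a)$ is equivalent to $\mathcal{B}(\Gamma^{u_0},m_0+u+h)$, which holds for almost every $u\in I$.
\end{proof}

When $L^a>0$, define a counting process by $P^a(y)=\beta(a,a+(cL^a/y)^{1/3})$ for $y>0$.

\begin{proposition}\label{poisson}
Let $h>0$, and let $\mathcal{A}$ be a measurable set of paths that is negligible for the standard Poisson process. The following holds $\N_0^{(1)}$-a.s.\ for $a=\Gamma_*+h$.
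\begin{enumerate}
\item[\rm(i)] $\beta(a-,a+\ve)=\beta(a,a+\ve)$ for all $\ve$ in a dense subset of $(0,\infty)$.
\item[\rm(ii)] Either $\max\Gamma<a$, or $L^a>0$ and $P^a\notin\mathcal{A}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each rational $b$, the function $\beta(\cdot,b)$ is monotone. So the upper property ``$\beta(a-,b)=\beta(a,b)$ for all rational $b>a$'' fails for at most countably many $a$. Lemma \ref{shift} gives (i).

For (ii), we use the notation of Proposition \ref{excu}. Kendall's identity \cite[Corollary VII.3]{Be} states that $t\,\P(\tau_u\in\dd t)\,\dd u=u\,\P(-X_t\in\dd u)\,\dd t$ on $(0,\infty)^2$, for any L\'evy process $X$ with no negative jumps that is not monotone. Let $f\geq0$ vanish near $0$. We apply this identity under the law with density process $\exp(-\langle\mathcal{P}_t,f\rangle+t\,\nu(1-e^{-f(H)}))$, under which $X$ is still such a process. We get
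\begin{equation}\label{kendall}
\int_0^\infty\E[\Psi(\tau_u,\mathcal{P}_{\tau_u})]\,\dd u=\int_0^\infty\E[(-X_t)^+\,\Psi(t,\mathcal{P}_t)]\,\frac{\dd t}{t}
\end{equation}
for $\Psi(t,\mathcal{P})=\psi(t)e^{-\langle\mathcal{P},f\rangle}$, where $\psi$ is bounded with compact support in $(0,\infty)$. Since Laplace functionals determine finite measures, \eqref{kendall} extends to all measurable $\Psi\geq0$.

Let $\Psi(t,\mathcal{P})$ be the indicator that the path $y\mapsto\mathcal{P}[(ct/y)^{1/3},\infty)$ belongs to $\mathcal{A}$. For deterministic $t$ and $\mathcal{P}=\mathcal{P}_t$, this path is a standard Poisson process, so the right-hand side of \eqref{kendall} vanishes. By scaling, the integrand on the left does not depend on $u$, so it vanishes for every $u$.

We have $\beta(a,b)=U_{a,b}$ when $a>0$. Proposition \ref{excu} thus shows that (ii) holds $\N_0$-a.e.\ for each fixed $a>0$. By Fubini's theorem and scaling, it holds $\N_0^{(1)}$-a.s.\ for almost every $a>0$. By re-rooting at rational times, it holds for almost every $a>\Gamma_*$. Since (ii) is an upper property, Lemma \ref{shift} completes the proof.
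\end{proof}

\section{Balls in the Brownian map}\label{sec-map}

The Brownian map is constructed under $\N_0^{(1)}$ as a quotient of $\T$. We need only the following facts, for which we refer to \cite{Geo} and \cite[Section 7]{LG}. The projection $\Pi:\T\to\bm$ is continuous and onto, and $\lambda$ is the image of Lebesgue measure under $\mathbf{p}=\Pi\circ p_\zeta$. For $v,v'\in\T$,
\begin{equation}\label{cactus}
D(\rho,\Pi(v))=\Gamma_v-\Gamma_*,\qquad D(\Pi(v),\Pi(v'))\geq\Gamma_v+\Gamma_{v'}-2\min_{[\![v,v']\!]}\Gamma,
\end{equation}
where $[\![v,v']\!]$ is the segment from $v$ to $v'$. We also have $D(\mathbf{p}(s),\mathbf{p}(s'))\leq\wh W_s+\wh W_{s'}-2\min_{[s,s']}\wh W$ for $s\leq s'$, so that $\mathbf{p}$ is H\"older continuous with exponent $1/5$. Finally, for each fixed $s\in[0,1]$,
\begin{equation}\label{reroot}
(\bm,D,\lambda,\mathbf{p}(s))\ \text{ has the same law as }\ (\bm,D,\lambda,\rho).
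\end{equation}
This is \cite[Theorem 8.1]{Geo}, in the version for measured spaces stated in \cite{Haus}.

We extend the profile densities by zero to negative radii. Simultaneously for all real $h<h'$, we have
\begin{equation}\label{dico}
\bL^h=L^{\Gamma_*+h},\qquad\beta_{D(\rho,\cdot)}(h,h')=\beta(\Gamma_*+h,\Gamma_*+h').
\end{equation}
The first identity is immediate. For the second, suppose that $\Pi(v)=\Pi(v')$. By \eqref{cactus}, we have $\Gamma_v=\Gamma_{v'}$ and $\Gamma\geq\Gamma_v$ on $[\![v,v']\!]$. Hence each component of $\{\Gamma>\Gamma_*+h\}$ is a union of fibers of $\Pi$. These components are open, and $\Pi$ is a quotient map by compactness. Their images are therefore open, connected and disjoint, and so they are exactly the components of $\{D(\rho,\cdot)>h\}$.

\begin{proof}[Proof of Theorem \ref{allballs}]
In this proof, $t$ and $r$ range over the negative powers of $2$. Let $\mathcal{D}_t$ be the set of points $\mathbf{p}(it^6)$, for integers $0\leq i\leq t^{-6}$. For small $t$, every point of $\bm$ is within distance $t$ of $\mathcal{D}_t$.

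We first construct the densities. By \eqref{reroot}, \eqref{dico} and Lemma \ref{moments}(ii), the profile from $\mathbf{p}(s)$ has a continuous density for each fixed $s$, and the norm of this density has all moments, which do not depend on $s$. By the Borel--Cantelli lemma, a.s.\ for small $t$,
$$\|\bL(x')\|\leq t^{-1/6}\qquad\text{for all }x'\in\mathcal{D}_{t^3}.$$
For $x\in\bm$ and $h\in\R$, define the smoothed density
$$\bL^h_t(x)=t^{-2}\int\big(t-|D(x,y)-h|\big)^+\lambda(\dd y).$$
It is $t^{-2}$-Lipschitz in $x$ and in $h$. For $x'\in\mathcal{D}_{t^3}$, both $\bL^h_t(x')$ and $\bL^h_{t/2}(x')$ are within $t^{1/3}$ of $\bL^h(x')$. Approximating $x$ by such a point $x'$, we get
$$\sup_{x,h}|\bL^h_t(x)-\bL^h_{t/2}(x)|\leq5t+2t^{1/3}.$$
Thus $\bL_t$ converges uniformly, with error $O(t^{1/3})$, to a continuous function $\bL$. Since $\bL^h_t(x)\,\dd h$ converges weakly to $\Delta_x$, this function is a density of $\Delta_x$ for every $x$. If $d=D(x,x')+|h-h'|$, then $|\bL^h(x)-\bL^{h'}(x')|\leq dt^{-2}+O(t^{1/3})$. Taking $t$ of order $d^{3/7}$ shows that $\bL$ is jointly H\"older continuous with exponent $1/7$.

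We turn to the counts. Put $\delta=r^{22}$, so that $\mathcal{D}_\delta$ has at most $r^{-132}+1$ points. We use Proposition \ref{unit}(a) with $p=133$, together with \eqref{reroot}, \eqref{dico} and the Borel--Cantelli lemma. Almost surely for small $r$, for all $x'\in\mathcal{D}_\delta$ and all real $a,b$ with $r\leq b-a\leq\frac12$,
\begin{equation}\label{net}
|\beta_{D(x',\cdot)}(a,b)-\mu|\leq(C_{133}+1)\Big(\sqrt{\mu\log(1/r)}+\log(1/r)\Big),\quad\text{where }\mu=\frac{c\,\bL^a(x')}{(b-a)^3}.
\end{equation}
Let $x\in\bm$, $h>0$ and $\ve\in(2r,4r]$, and choose $x'\in\mathcal{D}_\delta$ with $D(x,x')\leq\delta$. The functions $D(x,\cdot)$ and $D(x',\cdot)$ differ by at most $\delta$, so \eqref{mono} gives
$$\beta_{D(x',\cdot)}(h-2\delta,\,h+\ve+2\delta)\leq\bN_{h,\ve}(x)\leq\beta_{D(x',\cdot)}(h+2\delta,\,h+\ve-2\delta).$$
For both outer terms, the quantity $\mu$ in \eqref{net} equals $c\,\ve^{-3}\bL^h(x)+O(r^{-3}\delta^{1/7})$. The error here is $O(r^{1/7})$ uniformly in $x$ and $h$, so it is at most one for small $r$. Applying \eqref{net} and multiplying by $\ve^3$ gives the theorem, with a deterministic constant $C$.
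\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
By \eqref{mono} and \eqref{dico}, we have for all $h,\ve>0$, with $a=\Gamma_*+h$,
\begin{equation}\label{sandwich}
\beta(a-,a+\ve)\leq\bN_{h,\ve}\leq\beta(a,a+\ve).
\end{equation}
We use properties (i)--(iii) of Theorem \ref{snakeexact}, as extended in Proposition \ref{unit}(b). By (iii), uniformly in $h$,
$$\frac{\bR_{h,\ve}}{\sqrt{c_1\,\ve^3\log(1/\ve)}}=\Theta_{\Gamma_*+h,\ve}+o(1).$$
The two assertions of the theorem now follow from (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Let $a=\Gamma_*+h$. By \eqref{sandwich} and Proposition \ref{poisson}(i), a.s.\ $\bN_{h,\ve}=\beta(a,a+\ve)$ for a dense set of values of $\ve$. Both sides are left-continuous in $\ve$, because they are finite and the maximum over each component is attained. So they agree for all $\ve>0$.

Proposition \ref{poisson}(ii) now has two consequences. On $\{\bL^h=0\}$, all the counts vanish a.s., and there is nothing to prove. On $\{\bL^h>0\}$, we have $\mathbf{P}=P^a$, and the absolute continuity follows. In particular $\mathbf{P}$ obeys the law of the iterated logarithm of the Poisson process. Evaluating it at $y=c\,\ve^{-3}\bL^h$ gives the stated law of the iterated logarithm.

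Finally, Donsker's theorem remains valid after an absolutely continuous change of measure \cite[Section 14]{Bi}. Hence, conditionally on any event of positive probability contained in $\{\bL^h>0\}$, the process
$$\Big(\ve^{3/2}\big(\mathbf{P}(\ve^{-3}y)-\ve^{-3}y\big)\Big)_{y\geq0}$$
converges in law to a standard Brownian motion. The convergence is therefore joint with the Brownian map, and the limit is independent of it. Evaluating at $y=c\,\bL^h$ gives the central limit theorem.
\end{proof}

\end{document}
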